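# A short counting proof that locally regular vines and MAT-labeled graphs are equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. M. Tran, T. N. Tran and S. Tsujie proved that the category of locally regular vines is equivalent to the category of MAT-labeled graphs. We give a short proof of the full theorem, with the same functors, directly from the definitions. Its main step is a count of connected components. It uses no hyperplane arrangements, chordal graphs, elimination orderings or joining paths. It also shows that one of the three axioms of an MAT-labeling follows from the other two.

## 1. Introduction

All graphs and posets are finite. We write $xy$ for $\{x,y\}$, and $S+x$, $S-x$ for adding or removing an element. In a multigraph, two parallel edges count as a cycle.

### 1.1. MAT-labeled graphs

Let $G$ be a simple graph with an edge-labeling $\lambda\colon E(G)\to\mathbb Z_{>0}$. Let $\pi_k$ be the spanning subgraph formed by the edges of label $k$. For an edge $xy$, put
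$$D(xy)=\{z : xz \text{ and } yz \text{ are edges with labels less than } \lambda(xy)\}.$$
The graph is **MAT-labeled** if, for every $k\ge1$:

- **(M1)** $\pi_k$ is a forest;
- **(M2)** the ends of any edge of label less than $k$ lie in different components of $\pi_k$;
- **(M3)** $|D(e)|=k-1$ for every edge $e$ of label $k$.

This is [6, Definition 4.2]. In [7], the first two axioms are written as one. The category $\mathsf{MG}$ has the MAT-labeled graphs as objects. Its morphisms are the vertex maps that send each edge to an edge with the same label.

### 1.2. Vines

Let $P$ be a graded poset: its minimal elements have rank $1$, and rank increases by $1$ along each cover relation. Elements of $P$ are called *nodes*, and $P_k$ is the set of nodes of rank $k$. The *children* of a node are the nodes it covers. An *ideal* is a downward closed subset.

Suppose that each non-minimal node has exactly two children. Let $F_k(P)$ be the multigraph with vertex set $P_k$ and edge set $P_{k+1}$, in which each node of $P_{k+1}$ joins its two children.

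- $P$ is a **vine** if every $F_k(P)$ is a forest.
- A vine satisfies **proximity** if the two children of any node of rank at least $3$ have a common child. Equivalently, each $F_{k+1}(P)$ is a subgraph of the line graph of $F_k(P)$.
- A vine is **regular** (an *R-vine*) if it satisfies proximity, its largest rank is $n=|P_1|$, and $F_1(P),\dots,F_n(P)$ are trees.
- A vine is **locally regular** (an *LR-vine*) if every principal ideal $P_{\le v}$ is an R-vine.

The category $\mathsf{LRV}$ has the LR-vines as objects. Its morphisms are the maps $\varphi$ that preserve order, rank and joins. The last condition means that whenever $a\vee b$ exists, $\varphi(a\vee b)$ is the join of $\varphi(a)$ and $\varphi(b)$.

### 1.3. The theorem

For a node $v$, let $U_v=\{x\in P_1:x\le v\}$. If $v$ has children $a,b$, let $C_v=U_a\mathbin{\triangle}U_b$, the symmetric difference. If $v$ is minimal, let $C_v=\{v\}$. The two constructions of [7] are as follows.

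- For an LR-vine $P$, the labeled graph $\Omega(P)$ has vertex set $P_1$. Each non-minimal node $v$ gives an edge $C_v$ of label $\operatorname{rk}v-1$. For a morphism $\varphi$, the map $\Omega(\varphi)$ is its restriction to the minimal nodes.
- For an MAT-labeled graph $G$, the poset $\Psi(G)$ consists of the singletons $\{x\}$, $x\in V(G)$, and the sets $e\cup D(e)$, $e\in E(G)$. It is ordered by inclusion and ranked by size. For a morphism $\sigma$, the map $\Psi(\sigma)$ is $S\mapsto\sigma(S)$.

**Theorem** (Tran–Tran–Tsujie [7, Theorem 6.10 and Corollary 6.11]). *These rules define functors $\Omega\colon\mathsf{LRV}\to\mathsf{MG}$ and $\Psi\colon\mathsf{MG}\to\mathsf{LRV}$. There are natural isomorphisms $1_{\mathsf{LRV}}\cong\Psi\Omega$ and $1_{\mathsf{MG}}\cong\Omega\Psi$, so the two categories are equivalent. Under this equivalence, R-vines correspond to MAT-labeled complete graphs.*

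The theorem answers a question of Cuntz and Mücksch [3, Problem 47] in the case of graphic arrangements.

### 1.4. Previous proofs

The only previous proof of the full theorem that I know is the one in [7]. It treats the two directions by separate methods.

- *From graphs to vines*, it runs a double induction along an MAT-perfect elimination ordering. It imports from [6] the existence of such orderings and several results on cliques. Some of these rest on the theory of free arrangements, including the multiple addition theorem [1].
- *From vines to graphs*, it develops a theory of joining paths through the successive forests. It then analyzes how the joining paths around a cycle overlap [7, §5].

In 2026 the same authors gave an axiomatic treatment by splitting and merging [8], which also covers single-peaked domains. That treatment concerns complete graphs and R-vines, viewed as combinatorial species. It takes its splitting and merging lemmas for graphs from [6], and structural facts about vines from [7].

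### 1.5. What is new

The contribution of this note is the proof. It has three simplifications.

1. Every LR-vine is completed to an R-vine at the outset, by extending forests to spanning trees (Lemma 1). In [7, Theorem 6.13], this fact is deduced from the equivalence and from results on strongly chordal graphs.
2. One count of components proves (M1), (M2), and the simplicity and completeness of the graph of an R-vine (Lemma 2). This replaces the theory of joining paths.
3. The converse reuses these facts about vines and adds one edge at a time (Proposition 5). No structure theory of MAT-labeled graphs is needed.

The sets $U_v$ and $C_v$ are the classical *complete union* and *conditioned set*. It is also classical that each pair is a conditioned set exactly once in an R-vine [2, 5], and we reprove this. Building an R-vine from successive spanning trees is standard; see for example [4]. The equivalence of (i) and (ii) in Lemma 1, and the descriptions of the order, of joins of pairs and of $D(C_v)$ in Section 3, appear in [7]. They too are proved here.

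No result from the references is used. We need only three elementary facts:

- A multigraph with $n$ vertices and $m$ edges has at least $n-m$ components, with equality exactly when it is a forest.
- A forest in a connected graph extends to a spanning tree.
- A graph without isolated vertices is connected if and only if its line graph is connected.

The empty graph and the empty vine correspond trivially, and we ignore them.

## 2. Completing a vine

**Lemma 1.** *For a vine $P$, the following are equivalent:*

*(i) $P$ is an LR-vine;*

*(ii) $P$ satisfies proximity;*

*(iii) $P$ is an ideal of an R-vine $R$ with $R_1=P_1$.*

We call such an $R$ a *completion* of $P$. The lemma shows in particular that R-vines are LR-vines.

*Proof.* Proximity at a node $v$ involves only nodes below $v$. So each of (i) and (iii) implies (ii).

(ii)⇒(i). Let $Q=P_{\le v}$ and $r=\operatorname{rk}v$. Then $Q$ is a vine with proximity, and $F_r(Q)$ is a single vertex. For $k<r$, the forest $F_k(Q)$ has no isolated vertex, and $F_{k+1}(Q)$ is a spanning subgraph of its line graph. By downward induction, $F_r(Q),\dots,F_1(Q)$ are all connected, hence trees. Thus $|Q_k|=|Q_{k+1}|+1$ for $k<r$, and $|Q_1|=r$. So $Q$ is an R-vine.

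(ii)⇒(iii). Let $n=|P_1|$, and extend $F_1(P)$ to a tree $T_1$ on $P_1$. Suppose that $k<n$ and that we have a tree $T_k\supseteq F_k(P)$ with $n-k+1$ vertices. Its line graph is connected and, by proximity, contains the forest $F_{k+1}(P)$. Extend this forest to a spanning tree $T_{k+1}$ of the line graph.

The last tree $T_n$ has no edges, so $P_{n+1}=\varnothing$. Let $R$ consist of the vertices of $T_1,\dots,T_n$, with each edge of $T_k$ covering its two ends. This is an R-vine containing $P$. Nodes of $P$ have the same children in $P$ and in $R$, so $P$ is an ideal. ∎

## 3. From vines to graphs

Let $P$ be an LR-vine. Since $P_{\le v}$ is regular, $|U_v|=\operatorname{rk}v$ for every node $v$. If $v$ has children $a,b$, then $U_v=U_a\cup U_b$, and each of $U_a,U_b$ has one element fewer than $U_v$. Hence $C_v$ is a pair $xy$, and
$$\{U_a,U_b\}=\{U_v-x,\;U_v-y\}.\tag{1}$$
So $\Omega(P)$ is a loopless labeled multigraph. If $P$ is an ideal of an LR-vine $R$, then $\Omega(P)$ is a labeled subgraph of $\Omega(R)$.

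By (1), a step from $a$ to $b$ along an edge of $F_k(P)$ changes $U_a$ into $U_b$ by replacing one end of an edge of $\pi_k$ with the other end. This gives the following rule.

> **Exchange rule.** If $a$ and $b$ lie in the same component of $F_k(P)$, then $|U_a\cap X|=|U_b\cap X|$ for every component $X$ of the subgraph $\pi_k$ of $\Omega(P)$.

**Lemma 2.** *If $R$ is an R-vine, then $\Omega(R)$ is a simple complete graph satisfying (M1) and (M2).*

*Proof.* Let $n=|R_1|$. As the $F_k(R)$ are trees, $|R_k|=n-k+1$ for $k\le n$, and every node of rank less than $n$ is covered by some node. For $k\ge n$ the graph $\pi_k$ has no edges, so fix $k<n$.

The sets $U_a$ with $a\in R_k$ cover $R_1$. Since $F_k(R)$ is connected, the exchange rule shows that they all meet the same components of $\pi_k$. So each of them meets every component. Since $|U_a|=k$, there are **at most $k$** components.

On the other hand, $\pi_k$ has $n$ vertices and $|R_{k+1}|=n-k$ edges. So there are **at least $k$** components.

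Equality therefore holds. It follows that $\pi_k$ is a forest, which is (M1), and that each $U_a$ has exactly one vertex in each component. An edge of label less than $k$ comes from a node of rank at most $k$, so it is contained in some $U_a$ with $a\in R_k$. This proves (M2).

Finally, (M1) and (M2) exclude parallel edges, and the number of edges is $\sum_{k=1}^{n-1}(n-k)=\binom n2$. ∎

For example, the intervals of $\{1,\dots,n\}$ form an R-vine, and the edge $ij$ has label $|i-j|$. The components of $\pi_k$ are the residue classes modulo $k$, and any $k$ consecutive integers meet each class once. The general argument is modeled on the familiar propagation of a coloring through a $k$-tree.

**Lemma 3.** *Let $P$ be an LR-vine.*

*(a) The graph $\Omega(P)$ is simple and satisfies (M1) and (M2). Each $U_v$ is a clique, and*
$$w\le v\iff U_w\subseteq U_v\iff C_w\subseteq U_v .$$
*In particular, a node $v$ is determined by $C_v$, and also by $U_v$.*

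*(b) If a nonempty set $S\subseteq P_1$ has an upper bound, then it has a least upper bound $\bigvee S$. This is the unique node $v$ with $C_v\subseteq S\subseteq U_v$.*

*(c) Suppose that $P$ is regular, $C_v=xy$ is an edge, and $z\in P_1\setminus U_v$. Then $v<t$ for some node $t$ with $C_t\in\{xz,yz\}$.*

*Proof.* (a) Simplicity, (M1) and (M2) pass to subgraphs, so they follow from Lemma 2 applied to a completion of $P$. Clearly $w\le v$ implies $U_w\subseteq U_v$, which implies $C_w\subseteq U_v$.

By Lemma 2 applied to $P_{\le v}$, every pair in $U_v$ equals $C_{w'}$ for some $w'\le v$. So $U_v$ is a clique. Now let $C_w\subseteq U_v$. If $w$ is minimal, then $w\le v$ by definition. Otherwise $C_w=C_{w'}$ with $w'\le v$, and $w=w'$ because $\Omega(P)$ is simple.

(b) Let $v$ be minimal among the upper bounds of $S$. If some $x\in C_v$ were not in $S$, then $\varnothing\ne S\subseteq U_v-x$, and by (1) a child of $v$ would be an upper bound. So $C_v\subseteq S\subseteq U_v$. By (a), any node with this property lies below every upper bound of $S$.

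(c) The top node of an R-vine lies above all minimal nodes, so $t=\bigvee\{x,y,z\}$ exists. We have $v\le t$ by (a), and $v\ne t$ because $z\notin U_v$. So $C_t$ is a pair other than $xy$, and $C_t\subseteq\{x,y,z\}$ by (b). ∎

**Proposition 4.** *If $P$ is an LR-vine, then $\Omega(P)$ is MAT-labeled, and $D(C_v)=U_v\setminus C_v$ for each non-minimal node $v$.*

*Proof.* Let $C_v=xy$, and let $z$ be a third vertex. If $z\in U_v$, then by Lemma 3(a) the pairs $xz$ and $yz$ come from nodes strictly below $v$. So $z\in D(xy)$.

If $z\notin U_v$, apply Lemma 3(c) in a completion $R$ of $P$. One of $xz,yz$ has a larger label than $xy$ in $\Omega(R)$. In $\Omega(P)$ that edge is either absent or has the same label, so $z\notin D(xy)$.

Thus $D(C_v)=U_v\setminus C_v$. This set has $\operatorname{rk}v-2$ elements, which is (M3). The other axioms hold by Lemma 3(a). ∎

## 4. Every MAT-labeled graph comes from a vine

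**Proposition 5.** *If a labeled simple graph $G$ satisfies (M1) and (M3), then $G=\Omega(P)$ for some LR-vine $P$.*

*Proof.* We use induction on the number of edges. If there are none, take the antichain on $V(G)$.

Otherwise, let $e=xy$ be an edge with the largest label $k$. Put $D=D(e)$, so that $|D|=k-1$. Deleting $e$ does not change $D(f)$ for any other edge $f$. By induction, $G-e=\Omega(P)$ for an LR-vine $P$. We shall add one node to $P$.

Let $R$ be a completion of $P$, and let $v\in R$ be the node with $C_v=xy$. By Lemma 3(a), a non-minimal node $t\in R$ belongs to $P$ exactly when $C_t$ is an edge of $G-e$. In particular, $v\notin P$.

*Step 1: $D\subseteq U_v$.* Suppose that $z\in D\setminus U_v$. Lemma 3(c) gives $t>v$ with $C_t\in\{xz,yz\}$. Both pairs are edges of $G-e$, so $t\in P$. As $P$ is an ideal, $v\in P$, a contradiction.

*Step 2: there are $a,b\in P_k$ with $U_a=D+x$ and $U_b=D+y$. If $k\ge2$, they have a common child.*

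Let $a=\bigvee(D+x)$ in $R$, so that $C_a\subseteq D+x\subseteq U_a$. By (1), $v$ has a child $c$ with $U_c=U_v-x$, and this set contains $D$ by Step 1. Since $x\in U_a\setminus U_c$, we have $a\not\le c$. By Lemma 3(a), $C_a\not\subseteq U_c$, and therefore $x\in C_a$.

So either $a=x$, or $C_a=xz$ with $z\in D$. In the second case $C_a$ is an edge of $G-e$ of label less than $k$. In both cases $a\in P$ and $\operatorname{rk}a\le k$. Since $U_a$ contains the $k$-element set $D+x$, we get $U_a=D+x$ and $\operatorname{rk}a=k$.

By symmetry, there is $b\in P_k$ with $U_b=D+y$ and $y\in C_b$. If $k\ge2$, then by (1) each of $a,b$ has a child $d$ with $U_d=D$. These children coincide by Lemma 3(a).

*Step 3: adding the node.* Since $\pi_k$ is a forest, the component $X$ of $\pi_k-e$ containing $x$ does not contain $y$. Hence $|U_a\cap X|=|U_b\cap X|+1$. By the exchange rule for $P$, the nodes $a$ and $b$ lie in different components of $F_k(P)$.

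Adjoin to $P$ a new maximal node $u$ of rank $k+1$ with children $a,b$. Then $F_k$ remains a forest and $F_{k+1}$ gains an isolated vertex, so the result $P^+$ is a vine. It satisfies proximity by Step 2, so it is an LR-vine by Lemma 1. Since $C_u=xy$, we have $\Omega(P^+)=G$. ∎

## 5. Morphisms, and the end of the proof

**Proposition 6.** *For LR-vines $P$ and $P'$, restriction to the minimal nodes is a bijection from the morphisms $P\to P'$ to the morphisms $\Omega(P)\to\Omega(P')$. Every morphism $\varphi\colon P\to P'$ satisfies $U_{\varphi(v)}=\varphi(U_v)$.*

*Proof.* Let $\varphi\colon P\to P'$ be a morphism, with restriction $\sigma\colon P_1\to P'_1$. If $v$ is non-minimal and $C_v=xy$, then $v=x\vee y$ by Lemma 3(b). So $\varphi(v)=\sigma(x)\vee\sigma(y)$. This node is non-minimal, and by Lemma 3(b) the pair $C_{\varphi(v)}$ is contained in $\{\sigma(x),\sigma(y)\}$. Hence
$$C_{\varphi(v)}=\sigma(C_v),\tag{2}$$
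which also holds trivially for minimal $v$. Since $\varphi$ preserves rank, (2) shows that $\sigma$ is a morphism of labeled graphs. It also shows that $\sigma$ determines $\varphi$.

Conversely, let $\sigma\colon\Omega(P)\to\Omega(P')$ be a morphism. Then (2) defines a rank-preserving map $\varphi\colon P\to P'$ extending $\sigma$. The map $\sigma$ is injective on cliques and sends $D(e)$ into $D(\sigma(e))$. By Proposition 4, it therefore maps the clique $U_v$ injectively into $U_{\varphi(v)}$. These sets have the same size, so
$$U_{\varphi(v)}=\sigma(U_v).\tag{3}$$
By Lemma 3(a), $\varphi$ preserves order.

By Lemma 3(a) again, $\{a,b\}$ and $U_a\cup U_b$ have the same upper bounds. So Lemma 3(b) gives, in any LR-vine,
$$v=a\vee b\iff C_v\subseteq U_a\cup U_b\subseteq U_v .$$
Applying $\sigma$ to these inclusions and using (2) and (3) shows that $\varphi$ preserves joins. ∎

**Proof of the Theorem.** By Propositions 4, 5 and 6, $\Omega$ is a fully faithful functor that is surjective on objects. So it is an equivalence. We check that $\Psi$ is a quasi-inverse.

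By Proposition 4, $\Psi\Omega(P)=\{U_v:v\in P\}$. By Lemma 3(a), the map
$$\eta_P\colon P\to\Psi\Omega(P),\qquad v\mapsto U_v,$$
is an isomorphism of graded posets. For a morphism $\varphi\colon P\to P'$, equation (3) says that
$$\Psi\Omega(\varphi)=\eta_{P'}\circ\varphi\circ\eta_P^{-1}.$$
Every object and every morphism of $\mathsf{MG}$ is in the image of $\Omega$. So $\Psi$ is a well-defined functor into $\mathsf{LRV}$, and $\eta$ is a natural isomorphism $1_{\mathsf{LRV}}\cong\Psi\Omega$.

For $G=\Omega(P)$, the map $\varepsilon_G\colon G\to\Omega\Psi(G)$ given by $x\mapsto\{x\}$ equals $\Omega(\eta_P)$, so it is an isomorphism. It is natural because $\Psi(\sigma)(\{x\})=\{\sigma(x)\}$.

Finally, if $P$ is regular, then $\Omega(P)$ is complete by Lemma 2. Conversely, if $\Omega(P)$ is complete and $R$ is a completion of $P$, then $\Omega(P)=\Omega(R)$. Thus $P$ and $R$ have equally many nodes, and $P=R$ is regular. ∎

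## 6. A by-product

**Corollary 7.** *Axiom (M2) follows from (M1) and (M3). Moreover, every labeling satisfying (M1) and (M3) extends to an MAT-labeling of the complete graph on the same vertices.*

*Proof.* By Proposition 5, such a labeled graph is $\Omega(P)$ for an LR-vine $P$. It is MAT-labeled by Proposition 4. For a completion $R$ of $P$, the graph $\Omega(R)$ is the required extension. ∎

For MAT-labelings, the extension statement is proved in [7, §2.2] using strong chordality. The redundancy of (M2) is not stated in [7].
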